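\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\title{A study on the de Sitter phase of inhomogeneous Universes with Torsion:
a cosmic no-hair theorem for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectorial torsion can drive a Friedmann Universe into a de Sitter phase without
a cosmological constant. We prove that this is the generic outcome whenever the
torsion does not die out, assuming neither symmetry nor smallness. The matter is
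a perfect fluid with $p=w\rho$, $0\le w\le1$, the torsion is aligned with the
flow, and comoving data are given on any closed orientable 3-manifold. A local
Noether symmetry reduces the Einstein--Cartan equations to the Einstein--Euler
equations and fixes the torsion up to one function of one variable. For a class
of such functions, which includes dust with constant torsion, each initial
geometry has a sharp critical torsion amplitude. Above it the solution is future
geodesically complete and every observer ends in a de Sitter phase. These
solutions are nonlinearly stable, and for dust they are open and dense among all
future complete solutions. For generic dust data, including data that partly
collapse, almost every particle with an infinite lifetime ends in a de Sitter
phase. We compute the threshold for all Friedmann models and show by an exact
solution that genericity cannot be dropped.
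\end{abstract}

\section{Introduction}

In General Relativity a Friedmann Universe filled with ordinary matter
decelerates. A positive cosmological constant changes this, and the cosmic
no-hair conjecture asserts that a generic Universe which expands forever then
looks like de Sitter space to late observers. Wald proved this for expanding
Bianchi models other than type IX \cite{Wald}. It is also known for open sets of
inhomogeneous data \cite{F86,F17} and in certain symmetry classes \cite{AR}.

Einstein--Cartan theory \cite{Hehl} lets the connection have torsion, and torsion
can take over the role of the cosmological constant. Using the vectorial torsion
of Tsamparlis \cite{Tsam}, which is described by one scalar $\phi$, Kranas,
Tsagas, Barrow and Iosifidis \cite{KTBI} showed that a constant $\phi<0$ drives
the Milne and Einstein--de Sitter models into exponential expansion. Barrow,
Tsagas and Fanaras \cite{BTF} studied linear stability within the Friedmann class
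for weak torsion. Other choices of $\phi(t)$ and their observational consequences
are treated in \cite{BC,MM,CH}. Radhakrishnan \cite{Rad} applied Noether's
theorem to a point-like Lagrangian and concluded, for the flat model with $w=1$,
that torsion puts the Universe in a de Sitter phase. That argument needs repair,
as explained in Section~\ref{S:3}. All these cosmological results assume
homogeneity and isotropy. We know of no earlier theorem, even for small
perturbations, on the future of inhomogeneous solutions of this model.

The present work proves the cosmic no-hair statement for the model, with no
symmetry and no restriction on the size of the data (Theorem~\ref{T:main}). Two
known ideas enter. The first is the relation between vectorial torsion and
conformal rescalings, which goes back to Yano \cite{Yano}; see also
\cite{Obu,KR}. The second is Friedrich's method of deducing global stability from
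finite-time stability of a conformally related problem \cite{F86,F17}. What lets
us go from an open set of data to generic data is that the rescaled problem turns
out to be independent of the strength of the torsion. That strength only decides
which hypersurface of the rescaled space-time becomes future infinity.

\section{The Cosmological Model with Torsion}\label{S:2}

All fields are smooth and the signature is $(-,+,+,+)$. Let $u$ be the unit
velocity of the fluid, $h_{ab}=g_{ab}+u_au_b$, and let a dot denote the
derivative along $u$. The connection $\nabla$ is metric and has the torsion
\begin{equation}\label{torsion}
S_{abc}=2\phi\,h_{a[b}u_{c]},\qquad \phi<0,
\end{equation}
in the conventions of \cite{KTBI,Rad}. The sign says that the torsion vector
$-3\phi u^a$ is future directed. If $D$ is the Levi-Civita connection of $g$,
then \eqref{torsion} is equivalent to
\begin{equation}\label{conn}
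\nabla_XY=D_XY+\pi(Y)X-g(X,Y)\pi^\sharp,\qquad \pi_a=-2\phi u_a .
\end{equation}
The Einstein--Cartan equations, with the curvature of $\nabla$ on the left, are
\begin{equation}\label{EC}
R_{ab}-\tfrac12Rg_{ab}=\kappa(\rho u_au_b+ph_{ab}),\qquad
p=w\rho,\quad \rho>0,\quad 0\le w\le1 .
\end{equation}
Here $w$ is constant. As in \cite{KTBI}, the algebraic Cartan equation identifies
the spin density that goes with \eqref{torsion}. We allow $g,u,\rho$ and $\phi$
to depend on all four coordinates. We write
\[
A=D_uu,\qquad H=\tfrac13D_au^a,\qquad \Theta=\nabla_au^a=3(H+2\phi),\qquad
r=\frac{w}{1+w}.
\]
For a Friedmann metric with scale factor $a$ and curvature index $K$,
\eqref{EC} gives the familiar equations
\begin{equation}\label{FRW}
3(H+2\phi)^2+\frac{3K}{a^2}=\kappa\rho,\qquad
\dot\rho+3(H+2\phi)(\rho+p)=4\phi\rho .
\end{equation}

Throughout, $\Sigma$ is a closed, connected, orientable 3-manifold. A
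\emph{development} is the future part of a globally hyperbolic solution with
Cauchy surface $\Sigma$, where $u$ is orthogonal to $\Sigma$. Each flow line of
$u$ meets $\Sigma$ once, and we label it by that point $x\in\Sigma$. In
particular a development retracts onto $\Sigma$ along the flow, so a closed
1-form whose pull-back to $\Sigma$ vanishes is exact.

We use two standard facts about the torsion-free Einstein--Euler equations with
$p=w\rho$, $0\le w\le1$ and $\rho>0$.
\begin{enumerate}[label=(E\arabic*)]
\item Smooth data on $\Sigma$ that satisfy the constraints have a maximal
development, unique up to isometry, into which every development embeds.
\item (Cauchy stability.) Let data $\xi_n$ converge to $\xi$ in $C^\infty$, and
let $U\supset\Sigma$ be a relatively compact open subset of the maximal
development of $\xi$. For large $n$ there are embeddings of $U$ into the maximal
developments of $\xi_n$, equal to the identity on $\Sigma$, under which the
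pulled-back metric, velocity and density converge in $C^\infty_{\rm loc}(U)$ to
those of $\xi$.
\end{enumerate}
See \cite{FB,F98} for the hyperbolic reductions, which include dust, \cite{CBG}
for maximal developments, and \cite{Kato}, \cite[Ch.~7]{HE} and
\cite[\S\S4--5]{FR} for continuous dependence.

\section{Noether symmetry and reduction of the field equations}\label{S:3}

The Lagrangian of \cite{Rad} contains $\phi$ only through
$\frac{d}{dt}(12a^3\phi)+24Na^3\phi^2$, where $N$ is the lapse. Its
Euler--Lagrange equation for $\phi$ therefore forces $\phi=0$. Moreover, the
scale factor found there is exponential in a time coordinate with $N\propto a^3$,
so that $a\propto\tau^{1/3}$ in proper time. We therefore start from a different
Lagrangian.

Define $z>0$ by $\dot z=2\phi z$. The second equation of \eqref{FRW} gives
$\rho=Cz^2(za)^{-3(1+w)}$. With a prime for the derivative in coordinate time, put
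\begin{equation}
L=\frac{6a}{N}(za'+az')^2-6KNaz^2+2\kappa CNz(za)^{-3w}.
\end{equation}
For \emph{every} function $\epsilon(t)$ the vector field
$\epsilon(t)(z\partial_z-a\partial_a-N\partial_N)$ is a Noether symmetry. Indeed,
the point transformation $(a,N,z)\to(\tilde a,\tilde N,z)=(za,zN,z)$ gives
\begin{equation}
L=\frac{6\tilde a\tilde a'^2}{\tilde N}-6K\tilde N\tilde a
+2\kappa C\tilde N\tilde a^{-3w},
\end{equation}
from which $z$ has disappeared. This is the Friedmann Lagrangian of General
Relativity. Its Hubble rate is $(H+2\phi)/z$, so its equations are \eqref{FRW}.
The same transformation works without any symmetry.

\begin{lemma}\label{L:conf}
In any development of \eqref{torsion}--\eqref{EC} there is a unique $z>0$ with
$\pi=d\ln z$ and $z|_\Sigma=1$, and
\begin{equation}\label{tilde}
\tilde g=z^2g,\qquad \tilde u=z^{-1}u,\qquad \tilde\rho=z^{-2}\rho
\end{equation}
solve the Einstein--Euler equations with $\tilde p=w\tilde\rho$. Conversely, if
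$\pi=d\ln z$ and \eqref{tilde} solve the Einstein--Euler equations, then
\eqref{EC} holds.
\end{lemma}

\begin{proof}
By \eqref{conn}, the connection $\tilde D_XY=\nabla_XY+\pi(X)Y$ is torsion free.
Its curvature is $\tilde R(X,Y)=R(X,Y)+d\pi(X,Y)\,\mathrm{id}$. With
$\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$ this gives
$\widetilde{\Ric}(Y,Z)=\Ric(Y,Z)-d\pi(Y,Z)$. Since $\nabla$ is metric,
$\tr R(Y,Z)=0$, and the first Bianchi identity for $\tilde D$ yields
\[
\widetilde{\Ric}(Y,Z)-\widetilde{\Ric}(Z,Y)=-\tr\tilde R(Y,Z)=-4\,d\pi(Y,Z).
\]
Hence $\Ric(Y,Z)-\Ric(Z,Y)=-2\,d\pi(Y,Z)$. The right side of \eqref{EC} is
symmetric, so $d\pi=0$. As $\pi$ pulls back to zero on $\Sigma$, the function $z$
exists.

When $\pi=d\ln z$, the connection $\tilde D$ is the Levi-Civita connection of
$z^2g$ and $\tilde R(X,Y)=R(X,Y)$. The left side of \eqref{EC} is then the
Einstein tensor of $\tilde g$. The right side, with lower indices, is unchanged
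by \eqref{tilde}. This proves both directions.
\end{proof}

Consider any Einstein--Euler development and put $\mu=\tilde\rho^{\,r}$. The
Euler equation is equivalent to $i_{\tilde u}\Omega=0$, where
$\Omega=d(\mu\tilde u^\flat)$ and the index is lowered with $\tilde g$. Thus
$\mathcal L_{\tilde u}\Omega=0$. The pull-back of $\Omega$ to $\Sigma$ vanishes,
so $\Omega=0$ at the points of $\Sigma$ and hence everywhere. Therefore
\begin{equation}
\mu\tilde u^\flat=-ds,\qquad s|_\Sigma=0,
\end{equation}
for a time function $s$, the velocity potential. In the coordinates $(s,x)$ we
have $\tilde u=\mu\partial_s$, and the maximal development takes the form
\begin{equation}\label{Mtilde}
\tilde M=\{(s,x):0\le s<s_*(x)\},\qquad \tilde g=-\mu^{-2}ds^2+\tilde h(s),
\end{equation}
with $0<s_*(x)\le\infty$. For dust, $\mu=1$ and $s$ is the proper time of
$\tilde g$.

The relation $\pi=d\ln z$ now reads
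\begin{equation}\label{dz}
dz=\frac{2\phi}{\mu}\,ds .
\end{equation}
So on any slab $[0,s_1]\times\Sigma$ of a development, $z$ is a strictly
decreasing function of $s$ alone, and $\phi/\mu$ is a function of $z$. On such a
slab \emph{every} solution of \eqref{EC} therefore satisfies
\begin{equation}\label{law}
-2\phi=c\,F(z)\Big(\frac{\rho}{z^2}\Big)^{r},\qquad c>0,\quad F>0,\quad F(1)=1 .
\end{equation}
The spatial dependence of the torsion is thus forced by the field equations.
The function $F$ is not determined by them, which reflects the arbitrary function
in the Noether symmetry. It must be supplied as a constitutive law, just as
$\phi(t)$ is prescribed in \cite{KTBI,BC,MM}. We call $F$ the \emph{torsion law}
and regard the \emph{amplitude} $c$ as part of the initial data. The continuity
equation $\dot{\tilde\rho}=-(1+w)\Theta\tilde\rho$ turns \eqref{law} into the
evolution equation
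\begin{equation}\label{phidot}
\dot\phi+w\Theta\phi=2\beta(z)\phi^2,\qquad \beta=\frac{z}{F}\frac{dF}{dz}.
\end{equation}

A smooth law $F:(0,1]\to(0,\infty)$ is \emph{admissible} if it is bounded and
$\beta(z)\to\beta_0\in[0,1)$ as $z\to0$. It is \emph{non-degenerate} if in
addition $F(z)\to F_0>0$, which forces $\beta_0=0$. For dust, non-degeneracy says
that $\phi$ tends to a non-zero constant and $\dot\phi\to0$. The simplest example
is $F=1$. For $w=0$ it is the constant torsion of \cite{KTBI}, and for $w=1$ it
is the conservation law $\nabla_a(\phi u^a)=0$. An admissible law satisfies
$F\ge \mathrm{const}\cdot z^{\beta_1}$ for any $\beta_1\in(\beta_0,1)$. Hence
\begin{equation}
I=\int_0^1\frac{dz}{F(z)}<\infty,\qquad
\varepsilon(z)=\frac{z}{F(z)}\to0\quad(z\to0).
\end{equation}

Let $k=\frac12\mathcal L_uh$ be the second fundamental form of the level sets of
$s$. On $\Sigma$ we have $\tilde h=h$, $\tilde\rho=\rho$, $\tilde k=k+2\phi h$
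and $-2\phi=c\rho^r$. The initial data $(h,k,\rho,\phi)$ are thus equivalent to a
pair $(\xi,c)$, where $c>0$ and $\xi=(h,\tilde k,\rho)$ satisfies
\begin{equation}\label{constr}
R(h)+(\tr\tilde k)^2-|\tilde k|^2=2\kappa\rho>0,\qquad
\operatorname{div}\tilde k=d\tr\tilde k .
\end{equation}
Let $\mathcal X$ be the set of all such pairs with the $C^\infty$ topology. It is
locally closed in a Fr\'echet space, so it is a metrizable Baire space. Every
Riemannian metric $h$ on $\Sigma$ occurs: take $\tilde k=\lambda h$ and
$2\kappa\rho=R(h)+6\lambda^2$ with a large constant $\lambda$.

\begin{proposition}\label{P:sol}
Let $F$ be admissible, $(\xi,c)\in\mathcal X$ and $s_\infty=I/c$. Let $\tilde M$
be the maximal Einstein--Euler development of $\xi$. The system \eqref{torsion},
\eqref{EC}, \eqref{law} has a unique maximal development, namely
\begin{equation}\label{sol}
M=\tilde M\cap\{s<s_\infty\},\qquad g=z^{-2}\tilde g,\qquad
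\int_z^1\frac{dy}{F(y)}=cs,
\end{equation}
with $u=z\tilde u$, $\rho=z^2\tilde\rho$ and $-2\phi=cF(z)\mu$.
\end{proposition}

\begin{proof}
These fields satisfy \eqref{dz} and \eqref{law}, so they solve \eqref{EC} by
Lemma~\ref{L:conf}. Since $s$ increases along future causal curves, $M$ is a past
set in $\tilde M$ and has $\Sigma$ as a Cauchy surface. Conversely, by
Lemma~\ref{L:conf} and (E1), any development embeds in $\tilde M$ after the
rescaling \eqref{tilde}. Along each flow line, \eqref{dz} and \eqref{law} give
$\partial_sz=-cF(z)$ with $z=1$ at $s=0$. So $z$ is given by \eqref{sol}, and
$z>0$ forces $s<s_\infty$.
\end{proof}

\section{The de Sitter phase}\label{S:4}

We say that the torsion \emph{persists} on a flow line if
$\int|\phi|\,d\tau=\infty$ along it, where $\tau$ is proper time. This holds, for
instance, if the line has infinite length and $\phi$ stays away from zero.

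A future inextendible causal curve $\gamma$ \emph{ends in a de Sitter phase},
with rate $H_\infty>0$, if the late part of its causal past is covered by
coordinates $(\eta,y)\in\mathbb R\times\mathbb R^3$, $-\delta<\eta<0$,
$|y|\le2|\eta|$, such that $\eta\to0$ along $\gamma$ and
\begin{equation}\label{dS}
g=\frac{-d\eta^2+|dy|^2+e}{H_\infty^2\eta^2},\qquad
\lim_{\eta\to0}\ \sup_y|\eta|^{|\alpha|}|\partial^\alpha e_{ab}|=0
\quad(|\alpha|\le2).
\end{equation}
Thus the metric and its curvature approach those of de Sitter space in the whole
late region that the observer can see. This formulation follows the idea of
\cite{AR}.

\begin{theorem}[Cosmic no-hair]\label{T:main}
Fix $\Sigma$, $w\in[0,1]$ and a non-degenerate torsion law $F$.
\begin{enumerate}[label=(\roman*)]
\item Every $\xi$ satisfying \eqref{constr} has a critical amplitude
$c_*(\xi)\in[0,\infty)$ such that the torsion persists on all flow lines if and
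only if $c\ge c_*(\xi)$. If $c>c_*(\xi)$, then all causal geodesics of $g$ and
all causal autoparallels of $\nabla$ are future complete, and every future
inextendible causal curve ends in a de Sitter phase.
\item The set $\mathcal D=\{c>c_*(\xi)\}$ is open in $\mathcal X$. It is dense in
the set $\mathcal P$ of data for which the torsion persists on all flow lines.
\item For all data in a dense $G_\delta$ subset of $\mathcal X$, the flow lines
on which the torsion persists end in a de Sitter phase, except for a set of lines
of volume zero in $\Sigma$. For each fixed $\xi$ the same holds for all but
countably many $c$.
\item If $w<1$, then (ii) and the first statement of (iii) also hold within the
set of data with any one fixed amplitude $c$.
\item If $w=0$, the torsion persists on a flow line if and only if that line has
infinite proper length. In particular, $\mathcal D$ is open and dense in the set
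of all data with future timelike geodesically complete development.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. Write $\chi=-2\phi=cF(z)\mu$, and let
$q=-1-\dot H/H^2$ be the deceleration parameter. Norms of spatial tensors are
taken with $h$.

\begin{lemma}[Late-time geometry]\label{L:asym}
Let $F$ be admissible and $s_*(x)>s_\infty$, so that $P=(s_\infty,x)$ lies in
$\tilde M$. Then, uniformly near $P$ as $z\to0$,
\begin{equation}\label{est}
|k-\chi h|+|A|=O(\varepsilon\chi),\quad
\rho+|\Ric(h)|=O(\varepsilon^2\chi^2),\quad
q=\beta(z)-1+O(\varepsilon).
\end{equation}
If $F$ is non-degenerate, every causal curve in $M$ that converges to $P$ ends in
a de Sitter phase with rate
\begin{equation}\label{Hinf}
H_\infty=cF_0\,\mu(P).
\end{equation}
If moreover $F$ is smooth on $[0,1]$, then
$|\eta|^{|\alpha|}\partial^\alpha e=O(|\eta|)$ for every $\alpha$.
\end{lemma}

\begin{proof}
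Near $P$ all fields with a tilde are smooth, and $\mu$ is bounded above and
below. Hence $z$ is comparable to $\varepsilon\chi$. Since $z$ depends only on
$s$ and $\dot z=-\chi z$, rescaling gives the identities
\begin{equation}\label{ident}
\begin{gathered}
k^i{}_j=\chi\delta^i_j+z\tilde k^i{}_j,\qquad |A|=z|\tilde A|_{\tilde h},\\
\rho=z^2\tilde\rho,\qquad |\Ric(h)|=z^2|\Ric(\tilde h)|_{\tilde h}.
\end{gathered}
\end{equation}
These prove the first two estimates. Next, $H=\chi+\Theta/3$ with
$\Theta=z\tr\tilde k=O(\varepsilon\chi)$, and
$\dot\Theta=-\chi\Theta+z^2\tilde u(\tr\tilde k)=O(\varepsilon\chi^2)$. Equation
\eqref{phidot} reads $\dot\chi=-\beta\chi^2-w\Theta\chi$. Thus
$\dot H/H^2=-\beta+O(\varepsilon)$, which is the third estimate.

Now let $F$ be non-degenerate. Put $\eta=(s-s_\infty)/\mu(P)$, and choose
coordinates $y$ on $\Sigma$ centred at $x$ with $\tilde h_{ij}(P)=\delta_{ij}$.
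Then $\tilde g=-d\eta^2+|dy|^2+\tilde e$, where $\tilde e$ is smooth and vanishes
at the origin. The causal past of our curve lies in the compact set
$J^-(P)\subset\tilde M$, on which $s$ attains its maximum only at $P$. So
$J^-(P)\cap\{\eta>-\delta\}$ shrinks to $P$ as $\delta\to0$. Each of its points
is joined to $P$ by a causal curve within this set. For small $\delta$ it is
therefore contained in the cone $|y|\le2|\eta|$.

On this cone $|\eta|^{|\alpha|}\partial^\alpha\tilde e=O(|\eta|)$ for all
$\alpha$, and
\[
g=(H_\infty\eta)^{-2}f^2\,\tilde g,\qquad f=H_\infty|\eta|/z .
\]
From $z_\eta=-c\mu(P)F(z)$ we get $z_\eta\to-H_\infty$, and so $f\to1$ and
$\eta z_\eta/z\to1$. Also $zz_{\eta\eta}=\beta z_\eta^2\to0$. Hence
\[
\eta\partial_\eta\ln f=1-\frac{\eta z_\eta}{z}\to0,\qquad
(\eta\partial_\eta)^2\ln f=\Big(\frac{\eta z_\eta}{z}\Big)^2
-\frac{\eta z_\eta}{z}-\frac{\eta^2z_{\eta\eta}}{z}\to0 .
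\]
This proves \eqref{dS}. If $F$ is smooth on $[0,1]$, then $f$ is smooth up to
$\eta=0$ with $f(0)=1$, which gives the last claim.
\end{proof}

\begin{lemma}[Completeness]\label{L:compl}
Let $F$ be admissible and $s_*(x)>s_\infty$ for all $x$. Then all causal
geodesics and all causal autoparallels in $M$ are future complete.
\end{lemma}

\begin{proof}
The slab $[0,s_\infty]\times\Sigma$ is a compact subset of $\tilde M$. So
\eqref{est} holds uniformly, $\chi$ is bounded, and every future inextendible
causal curve of $M$ has an endpoint on $\{s=s_\infty\}$, where $z=0$.

Write the tangent of a null or unit timelike geodesic as $Y=Eu+v$, with
$v\perp u$ and affine parameter $\lambda$. Then $E^2-1\le|v|^2\le E^2$ and
\begin{equation}\label{Edot}
\frac{dE}{d\lambda}=-g(Y,D_Yu)=-k(v,v)-E\,g(A,v)
\le-\chi\,(E^2-1-C\varepsilon E^2)
\end{equation}
for a constant $C$. The right side is negative when $E\ge2$ and
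$C\varepsilon\le\frac12$. So $E$ is bounded, and so is
$d\ln z/d\lambda=\pi(Y)=-\chi E$. As $\ln z\to-\infty$, we must have
$\lambda\to\infty$.

If instead $\nabla_YY=0$, then $\tilde D_Y(Y/z)=0$. The curve is then a geodesic
of $\tilde g$ with affine parameter $d\tilde\lambda=z\,d\lambda$. It extends
through its endpoint in $\tilde M$, so $ds/d\tilde\lambda$ is bounded on it.
Finally $\int ds/z=\int dz/(czF)$ diverges, because $F$ is bounded. Hence
$\lambda\to\infty$ again.
\end{proof}

\begin{lemma}[Dependence on the data]\label{L:lsc}
The function $s_*(\xi,x)$ in \eqref{Mtilde} is jointly lower semicontinuous, and
$\bar s(\xi)=\min_xs_*(\xi,x)$ is positive and lower semicontinuous. For
$\xi_\ell=(\ell^2h,\ell\tilde k,\ell^{-2}\rho)$ with constant $\ell>0$,
\begin{equation}\label{scale}
s_*(\xi_\ell,x)=\ell^{\frac{1-w}{1+w}}\,s_*(\xi,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi_n,x_n)\to(\xi,x)$ and $s_1<s_*(\xi,x)$. Apply (E2) to a set $U$
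containing the segment $[0,s_1]\times\{x\}$. The pulled-back vector fields
$\tilde u_n/\mu_n$ converge to $\partial_s$ in $C^1$ near this segment. For large
$n$, their integral curves from $x_n$ therefore exist up to the parameter value
$s_1$. That parameter is the potential of the $n$-th solution, so
$s_*(\xi_n,x_n)>s_1$. The statements about $\bar s$ follow because $\Sigma$ is
compact. The maximal development of $\xi_\ell$ is
$(\ell^2\tilde g,\ell^{-1}\tilde u,\ell^{-2}\tilde\rho)$. In it
$\mu\tilde u^\flat$ is multiplied by $\ell^{1-2r}$, which gives \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Along a flow line $\int2|\phi|\,d\tau=-\ln z$. By Proposition~\ref{P:sol},
\begin{equation}\label{persist}
\text{the torsion persists on the line } x\iff s_*(\xi,x)\ge I/c .
\end{equation}
By Lemma~\ref{L:asym}, the line ends in a de Sitter phase whenever the inequality
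is strict. The function $s_*$ does not depend on $c$.

(i) Put
\begin{equation}\label{cstar}
c_*(\xi)=I/\bar s(\xi),
\end{equation}
with $c_*=0$ if $\bar s=\infty$. The first claim is \eqref{persist}. If $c>c_*$,
then $s_*>s_\infty$ on all of $\Sigma$, and Lemmas~\ref{L:asym} and \ref{L:compl}
give the rest.

(ii) By Lemma~\ref{L:lsc}, $c_*$ is upper semicontinuous, so $\mathcal D$ is
open. If $(\xi,c)\in\mathcal P$, then $(\xi,c')\in\mathcal D$ for every $c'>c$.
Letting $c'\downarrow c$ proves density.

(iii) It suffices to show that $Z(\xi,c)=\{x:s_*(\xi,x)=I/c\}$ is a null set. Fix
a smooth volume on $\Sigma$. For fixed $\xi$ the Borel sets $Z(\xi,c)$ are
disjoint, so at most countably many have positive volume. For the first
statement, define
\[
m(\xi,c)=\vol\{x:s_*(\xi,x)>I/c\}.
\]
By Lemma~\ref{L:lsc} and Fatou's lemma, $m$ is a bounded lower semicontinuous
function on the Baire space $\mathcal X$. Its points of continuity therefore form
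a dense $G_\delta$. For every $c'>c$,
\[
m(\xi,c)+\vol Z(\xi,c)\le m(\xi,c').
\]
At a point of continuity we let $c'\downarrow c$ and obtain $\vol Z(\xi,c)=0$.

(iv) The data with fixed $c$ also form a Baire space. For $w<1$ the exponent in
\eqref{scale} is positive. We can therefore repeat both arguments with
$(\xi_\ell,c)$, $\ell\downarrow1$, in place of $(\xi,c')$.

(v) For dust $\mu=1$, so $\phi$ is bounded and persistence implies infinite
length. If the torsion does not persist on a line, then $z$ has a positive lower
bound on it, and its length $\int ds/z$ is finite. The lapse $1/z$ of $g$ depends
only on $s$, so the flow lines are geodesics. The set of future complete data
thus lies between $\mathcal D$ and $\mathcal P$, and (ii) applies.
\end{proof}

Non-degeneracy was used only to obtain \eqref{dS}. For any admissible law, the
theorem holds with ``ends in a de Sitter phase'' replaced by the estimates
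\eqref{est}. The expansion then becomes isotropic and accelerated, with
$q\to\beta_0-1$.

We can also say what remains at infinity. Let $F$ be smooth and positive on
$[0,1]$, and let $c>c_*$. Then $\chi=H_\infty+O(z)$ along a flow line, so $z$ is
comparable to $e^{-H_\infty\tau}$. By \eqref{ident}, the shear is
$O(e^{-H_\infty\tau})$ and $\rho$ is comparable to $e^{-2H_\infty\tau}$, for
every $w$. The leading coefficients are the data $\xi_\infty$ induced on
$\{s=s_\infty\}$.

Every solution $\xi_\infty$ of \eqref{constr} occurs in this way. To see this,
evolve it backwards with the Einstein--Euler equations through a short interval
$\delta$ of $s$, take the result as $\xi$, and put $c=I/\delta$. For dust,
\eqref{Hinf} shows that all observers measure the same rate $cF_0$. For $w>0$ the
rate varies from one observer to another whenever the density in $\xi_\infty$ is
not constant.

\section{Friedmann and Bianchi models}\label{S:5}

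For homogeneous data the threshold can be computed. We take compact quotients of
the spatial sections, and a subscript $0$ on a field denotes its initial value.
Let $\tilde t$ be the proper time of $\tilde g$ and $\tilde t_*$ its lifetime.

\begin{corollary}\label{C:FRW}
Let $F$ be admissible. Friedmann data satisfy $c>c_*$ if and only if
\begin{equation}\label{crit}
2|\phi_0|\int_0^{\tilde t_*}\Big(\frac{\tilde a}{\tilde a_0}\Big)^{-3w}d\tilde t>I,
\end{equation}
where $\tilde a$ solves the torsion-free Friedmann equations with initial density
$\rho_0$ and initial Hubble rate $\Theta_0/3$. The critical amplitude is zero in
exactly the following cases:
\begin{enumerate}[label=(\alph*)]
\item $K=0$, $\Theta_0>0$ and $0\le w\le1$;
\item $K=-1$, $\Theta_0>0$ and $w\le\frac13$;
\item $w=1$, and either $K=+1$ or $\Theta_0<0$.
\end{enumerate}
For $K=0$ and $\Theta_0<0$, condition \eqref{crit} reads
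\begin{equation}\label{critflat}
4|\phi_0|>(1-w)\,I\,|\Theta_0| .
\end{equation}
The critical amplitude is also zero for all Bianchi data not of type IX with
$\Theta_0>0$ and $w\le\frac13$.
\end{corollary}

\begin{proof}
We have $ds=\mu\,d\tilde t$ and $c\mu=2|\phi_0|(\tilde a/\tilde a_0)^{-3w}$, so
\eqref{crit} follows from \eqref{cstar}. For $K=0$ and $\Theta_0>0$ the integrand
behaves like $\tilde t^{-2r}$ at infinity, and $2r\le1$. For $K=-1$ and
$\Theta_0>0$ it behaves like $\tilde t^{-3w}$. In all other cases $\tilde a$
reaches zero at a finite $\tilde t_*$. The integrand then behaves like
$(\tilde t_*-\tilde t)^{-2r}$, which is non-integrable only for $w=1$. For $K=0$
and $\Theta_0<0$ it equals $(1-\tilde t/\tilde t_*)^{-2r}$ with
$\tilde t_*=2/((1+w)|\Theta_0|)$, which gives \eqref{critflat}.

For Bianchi types other than IX one has $R(\tilde h)\le0$ at all times
\cite{Wald}. By \eqref{constr}, $\tilde\theta=\tr\tilde k$ satisfies
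$\tilde\theta^2>|\tilde k|^2$, so it stays positive. The Raychaudhuri equation
gives $\tilde\theta\le\Theta_0/(1+\Theta_0\tilde t/3)$. Thus $\tilde k$ is
bounded and the solution exists for all $\tilde t\ge0$. From
$d\mu/d\tilde t=-w\tilde\theta\mu$ we get
$\mu\ge\mu_0(1+\Theta_0\tilde t/3)^{-3w}$, which is not integrable for
$w\le\frac13$.
\end{proof}

When $c_*=0$ and $F$ is non-degenerate, an arbitrarily weak torsion produces a de
Sitter phase. By Theorem~\ref{T:main}(ii) this phase is nonlinearly stable under
inhomogeneous perturbations in $\mathcal X$.

\paragraph{Constant torsion.}
Take any Friedmann solution with constant $\phi<0$, $K\le0$ and $\Theta_0>0$.
Here $z=1-2|\phi|\tilde t$, and \eqref{law} holds with
$F=(\tilde a/\tilde a_0)^{3w}$. Since $\tilde t_*=\infty$, this law is smooth and
positive on $[0,1]$, and $c>c_*$. So the de Sitter phase of each of these
solutions is nonlinearly stable under its own torsion law, for every $w\in[0,1]$.

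\paragraph{The flat stiff model.}
For $K=0$ and $w=1$, the case considered in \cite{Rad}, the law $F=1$ gives the
solutions
\begin{equation}
\begin{gathered}
a\propto\frac{e^{-\nu z}}{z},\qquad \chi=H_\infty e^{3\nu z},\qquad
\dot z=-\chi z,\\
H=\chi(1+\nu z),\qquad \kappa\rho=3\nu^2z^2\chi^2,
\end{gathered}
\end{equation}
with a constant $\nu\ne0$, as substitution in \eqref{FRW} and \eqref{law} shows.
They tend to de Sitter space in proper time. By Corollary~\ref{C:FRW}, $w=1$ is
the only value for which \emph{all} flat Friedmann data lie in $\mathcal D$. So
the conclusion of \cite{Rad} holds, asymptotically and stably, for every
non-degenerate law.

\paragraph{Solutions on the threshold.}
Equations \eqref{FRW} with $K=0$ have the exact de Sitter solution
\begin{equation}\label{exact}
H=\text{const}>0,\qquad 2\phi=-\frac{3(1+w)}{1+3w}H,\qquad
\kappa\rho=\frac{12H^2}{(1+3w)^2}.
\end{equation}
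For $w<1$ its law $F=z^{2r}$ is admissible, with $I=(1+w)/(1-w)$. Since
$\Theta=-6H/(1+3w)$, the two sides of \eqref{critflat} are equal. So
\eqref{exact} has $c=c_*$, and it is unstable. A smaller amplitude gives a crunch
in finite proper time. A larger one gives $q\to2r-1$ for $w>0$. For dust it gives
a different de Sitter phase, whose rate exceeds $3H$.

Finally, for dust with $\phi=-c/2$ on the 3-torus and a constant $B>0$, consider
\begin{equation}\label{hair}
g=-dt^2+e^{2ct/3}\big[dx_1^2+dx_2^2+(1+Be^{ct})^2dx_3^2\big],\qquad
\kappa\rho=\frac{4c^2}{3(1+Be^{ct})}.
\end{equation}
Here $z=e^{-ct}=1-c\tilde t$. The scale factors of $\tilde g$ are $z^{2/3}$,
$z^{2/3}$ and $z^{-1/3}(z+B)$, with product $V=z(z+B)$. Their Hubble rates obey
\[
\sum_{i<j}\tilde H_i\tilde H_j=\frac{4c^2}{3V}=\kappa\tilde\rho,\qquad
\frac{d}{d\tilde t}(V\tilde H_i)=\frac{2c^2}{3}=\tfrac12\kappa\tilde\rho V .
\]
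These are the Einstein equations for Bianchi I dust, so \eqref{hair} solves
\eqref{EC} by Lemma~\ref{L:conf}. As $\tilde\rho\to\infty$ at $z=0$, it has
$c=c_*$. Since $k\ge0$ and $A=0$, the identity in \eqref{Edot} shows that it is
future causally geodesically complete. Its three expansion rates tend to $c/3$,
$c/3$ and $4c/3$, so it never becomes isotropic. Thus the strict inequality in
Theorem~\ref{T:main}(i) is necessary, and the generic statements (ii), (iii) and
(v) cannot be extended to all data.

\section{Brief Discussion}

The de Sitter phase produced by vectorial torsion does not depend on the
Friedmann symmetry. On any closed orientable 3-manifold, any solution of the
constraints leads to it once the torsion amplitude exceeds the value
\eqref{cstar}. For dust with constant torsion, the result is the cosmic no-hair
conjecture in its generic form. An open and dense set of the future complete
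solutions approaches de Sitter space with $H_\infty=2|\phi|$, and the exceptional
set is not empty. The late stage differs from that driven by a cosmological
constant: the density falls like $a^{-2}$ for every equation of state, and for
$w>0$ causally separated regions may settle to different Hubble rates.

The theorem has definite limits. The torsion law $F$ is a constitutive
assumption. The field equations force the form \eqref{law}, but we have not
derived a particular $F$ from a microscopic model of spin. We assume a symmetric
perfect-fluid stress tensor, torsion aligned with the flow, and a closed initial
surface orthogonal to it. Developments are smooth, so a shock or a shell crossing
ends a flow line. For $w>\frac13$, persistence of the torsion cannot be replaced
by infinite lifetime. Indeed, the open Friedmann models with $\Theta_0>0$ and
$c<c_*$ expand forever, but $z$ has a positive limit and $\dot a\to1$. We do not
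know whether this replacement is possible for $0<w\le\frac13$.

\begin{thebibliography}{99}
\bibitem{Wald} R. M. Wald, Asymptotic behavior of homogeneous cosmological models
in the presence of a positive cosmological constant, Phys. Rev. D 28 (1983) 2118.
\bibitem{F86} H. Friedrich, On the existence of $n$-geodesically complete or
future complete solutions of Einstein's field equations with smooth asymptotic
structure, Commun. Math. Phys. 107 (1986) 587.
\bibitem{F17} H. Friedrich, Sharp asymptotics for Einstein-$\lambda$-dust flows,
Commun. Math. Phys. 350 (2017) 803, arXiv:1601.04506.
\bibitem{AR} H. Andr\'easson and H. Ringstr\"om, Proof of the cosmic no-hair
conjecture in the $T^3$-Gowdy symmetric Einstein--Vlasov setting, J. Eur. Math.
Soc. 18 (2016) 1565.
\bibitem{Hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester,
General relativity with spin and torsion: foundations and prospects, Rev. Mod.
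Phys. 48 (1976) 393.
\bibitem{Tsam} M. Tsamparlis, Cosmological principle and torsion, Phys. Lett. A
75 (1979) 27.
\bibitem{KTBI} D. Kranas, C. G. Tsagas, J. D. Barrow and D. Iosifidis,
Friedmann-like universes with torsion, Eur. Phys. J. C 79 (2019) 341,
arXiv:1809.10064.
\bibitem{BTF} J. D. Barrow, C. G. Tsagas and G. Fanaras, Friedmann-like universes
with weak torsion: a dynamical system approach, arXiv:1907.07586.
\bibitem{BC} A. Bose and S. Chakraborty, Homogeneous and isotropic space-time,
modified torsion field and complete cosmic scenario, arXiv:2003.07226.
\bibitem{MM} C. M. J. Marques and C. J. A. P. Martins, Low-redshift constraints
on homogeneous and isotropic universes with torsion, arXiv:1911.08232.
\bibitem{CH} L. Csillag and T. Harko, Semi-symmetric metric gravity: from the
Friedmann--Schouten geometry with torsion to dynamical dark energy models,
arXiv:2402.06114.
\bibitem{Rad} R. Radhakrishnan, A study on the Friedmann like Universe with
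Torsion using Noether Symmetry, arXiv:2110.09230.
\bibitem{Yano} K. Yano, On semi-symmetric metric connection, Rev. Roumaine Math.
Pures Appl. 15 (1970) 1579.
\bibitem{Obu} Yu. N. Obukhov, Conformal invariance and space-time torsion, Phys.
Lett. A 90 (1982) 13.
\bibitem{KR} D. S. Klemm and L. Ravera, Einstein manifolds with torsion and
nonmetricity, Phys. Rev. D 101 (2020) 044011.
\bibitem{FB} Y. Four\`es-Bruhat, Th\'eor\`emes d'existence en m\'ecanique des
fluides relativistes, Bull. Soc. Math. France 86 (1958) 155.
\bibitem{F98} H. Friedrich, Evolution equations for gravitating ideal fluid
bodies in general relativity, Phys. Rev. D 57 (1998) 2317.
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Global aspects of the Cauchy
problem in general relativity, Commun. Math. Phys. 14 (1969) 329.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, Arch. Rational Mech. Anal. 58 (1975) 181.
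\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of
Space-Time}, Cambridge University Press, 1973.
\bibitem{FR} H. Friedrich and A. D. Rendall, The Cauchy problem for the Einstein
equations, Lect. Notes Phys. 540 (2000) 127, arXiv:gr-qc/0002074.
\end{thebibliography}
\end{document}
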